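\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\LL}{\mathbb L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cat}{{}^\frown}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\lin}{lin}

\title{Length of the embeddability order on countable chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Laver's solution of Fra\"iss\'e's conjecture, the countable chains, compared by embeddability and counted up to equimorphy, form a well partial order. We determine its \emph{length}, the largest type of its linear extensions. More generally, let $\LL_\alpha$ be the set of equimorphy types of countable scattered chains of Hausdorff rank less than $\alpha$. We prove that for every $\varepsilon$-number $\alpha\leq\omega_1$,
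\[
\ell(\LL_\alpha)=\vartheta\big(\varphi_{\Omega+\alpha}(0)\big),
\]
where $\varphi$ is the Veblen function and $\vartheta$ is the collapsing function below a regular cardinal $\Omega>\alpha$. We also compute the height of $\LL_\alpha$ for these $\alpha$, and give bounds for the other ranks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the result}

A poset is \emph{well partially ordered} (WPO) if it has no infinite descending sequence and no infinite antichain. Its linear extensions are then well orders, and by a theorem of de Jongh and Parikh~\cite{dJP} one of them is longest. The type of that extension is the \emph{length} $\ell$ of the poset, also called its maximal order type. Lengths are known for sums, products and words~\cite{dJP,Sch}, for finite trees~\cite{Sch,RW,Smi}, and for some classes of transfinite sequences~\cite{CP}. Delhomm\'e and Pouzet~\cite{DP} found the optimal bound for a finite intersection of orderings.

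Two chains are \emph{equimorphic} if each embeds in the other. Fra\"iss\'e~\cite{Fra} conjectured, and Laver~\cite{Lav} proved, that the equimorphy types of countable chains form a WPO under embeddability. The largest type is that of the rationals, and all the others are scattered. For $\alpha\leq\omega_1$, let $\LL_\alpha$ be the poset of types of countable scattered chains of Hausdorff rank less than $\alpha$. Marcone and Montalb\'an~\cite{MM09} proved that $\ell(\LL_\omega)=\varphi_2(0)$. The computation for larger $\alpha$ was left as an open problem (see also~\cite{Mon11}), and to our knowledge no value was known for $\alpha>\omega$.

In the statements below, $\Omega$ is any regular uncountable cardinal greater than $\alpha$. Thus one may take $\Omega=\omega_1$ for countable $\alpha$, and $\Omega=\omega_2$ in all cases. The functions $\varphi$ and $\vartheta$ are recalled in Section~\ref{sec:ordinals}.

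\begin{theo}\label{theo:main}
Let $\alpha\leq\omega_1$ be an $\varepsilon$-number. Then
\[
\ell(\LL_\alpha)=\vartheta\big(\varphi_{\Omega+\alpha}(0)\big),
\]
and the height of $\LL_\alpha$ is $\sup_{\xi<\alpha}\vartheta\big(\varphi_{\Omega+\xi}(0)\big)$.
\end{theo}

Taking $\alpha=\omega_1$ and adding the type of the rationals on top, we get:

\begin{cor}
The poset of equimorphy types of all countable chains has length $\vartheta\big(\varphi_{\Omega+\omega_1}(0)\big)+1$, where $\Omega=\omega_2$.
\end{cor}

For ranks that are not $\varepsilon$-numbers we do not obtain exact values. We prove the following bounds.

\begin{theo}\label{theo:bounds}\
\begin{enumerate}
\item If $\alpha\leq\omega_1$ is a limit ordinal, then $\ell(\LL_\alpha)\leq\vartheta(\varphi_{\Omega+\alpha}(0))$.
\item If $1\leq\xi<\omega_1$ and $\alpha=\omega^{\omega^{\omega^{\xi+3}}}$, then $\LL_\alpha$ contains a well ordered subset of type $\vartheta(\varphi_{\Omega+\xi}(0))$.
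\end{enumerate}
\end{theo}

So the length, which is below $\Gamma_0$ for finite ranks, has passed the Bachmann--Howard ordinal $\vartheta(\varepsilon_{\Omega+1})$ before rank $\varepsilon_0$.

The closest earlier work on infinite ranks concerns provability. Montalb\'an~\cite{Mon17} derived Laver's theorem from $\Pi^1_1$-comprehension. Freund~\cite{Fre} and Freund, Kowalik and Manca~\cite{FKM} derived it from the well-foundedness of the orders $\vartheta(\Gamma_{\Omega+X})$, where $X$ ranges over well orders. For countable $\alpha$, the ordinals of Theorem~\ref{theo:main} lie in such systems of notation. We work in ZFC throughout.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation on WPO, ordinals and signed forests. The proof occupies Section~\ref{sec:proof}. In Section~\ref{sec:reduction} we derive both theorems from two propositions on signed trees. The first is a minoration, proved in Section~\ref{sec:minoration}. The second is a majoration, proved in Section~\ref{sec:majoration}.

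\subsection{Sierpinskisations, and other sources of the proof}

A \emph{sierpinskisation} of a set of ordinals is the intersection of its natural order with the order in which the set has been listed (see~\cite{DP}). The minoration turns each principal initial segment of a sierpinskisation into a tree. Along a branch of this tree the ordinals appear in increasing order. An integer is chosen after each of them, and the later part of the branch depends on these integers. An embedding between two such trees must answer each choice when it is made. This forces it to compare the \emph{ordinals} at which the choices occur. In this way integers can stand for arbitrary ordinals below $\Omega$, which accounts for the collapsing function.

Several other ingredients adapt known ideas. Our prime forests resemble the prime iterated ideals of Pakhomov and Sold\`a~\cite{PS}. The ordering of terms in Section~\ref{sec:terms} is a variant of the recursive path ordering, and its relation to the Veblen functions parallels~\cite{MM11}. The majoration starts from the composition of strategies used in~\cite{EMS,Mon17}. As in Freund's cofinite Ramsey theorem~\cite{Fre}, it only needs the tails of one sequence to have the same colour. Its thresholds are an ordinal counterpart of Towsner's relative leftmost paths~\cite{Tow}, its third colour comes from Avigad's proof of the open Ramsey theorem~\cite{Avi}, and the control of parameters follows Buchholz~\cite{Buc}.

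\section{Preliminaries}\label{sec:prelim}

\subsection{Ordinals and WPO. Notation and basic properties}

\subsubsection{WPO}

The length of a quasi-order is that of the associated poset. We write $\sup^+$ for the least strict upper bound. A sequence $(x_i)$ is \emph{bad} if $x_i\not\leq x_j$ whenever $i<j$. We use the following facts~\cite{dJP,KT,Sch}.
\begin{itemize}
\item The length of a WPO $Q$ is the rank of its tree of finite bad sequences. Equivalently,
\begin{equation}\label{eq:induction}
\ell(Q)=\sup\nolimits^+_{x\in Q}\ell(\{y\in Q:x\not\leq y\}).
\end{equation}
\item The length does not increase on passing to a subset, or to the image under an order preserving map. It is at least the height.
\item The finite words over $Q$, with Higman's ordering, have length at most $\omega^{\omega^{\ell(Q)+1}}$.
\end{itemize}

\subsubsection{Ordinals}\label{sec:ordinals}

We refer to~\cite{Poh} for the Veblen functions. Here $\varphi_0(\sigma)=\omega^\sigma$, and for $\gamma>0$ the function $\varphi_\gamma$ enumerates the common fixed points of the $\varphi_{\gamma'}$ with $\gamma'<\gamma$. A non-zero ordinal is \emph{strongly critical} if it is closed under $+$ and $\varphi$. Every other non-zero ordinal $a$ can be written $u+v$ or $\varphi_u(v)$ with $u,v<a$. The natural sum is denoted by $\oplus$.

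Fix a regular uncountable cardinal $\Omega$. For strongly critical $\theta\leq\Omega$, let $\Cl(\theta)$ be the closure of $\theta\cup\{\Omega\}$ under $+$ and $\varphi$. For $c<\Omega$, put $\Cl_c:=\Cl(\theta)$, where $\theta$ is the least strongly critical ordinal above $c$. Thus $\Cl(\theta)=\bigcup_{c<\theta}\Cl_c$.

The collapsing function is the usual one (cf.~\cite{RW}), with $\varphi$ among the basic operations. For $\sigma\in\Cl(\Omega)$, \emph{$\vartheta(\sigma)$ is the least strongly critical $\theta<\Omega$ such that $\sigma\in\Cl(\theta)$ and $\vartheta(\tau)<\theta$ for all $\tau\in\Cl(\theta)\cap\sigma$.} Such a $\theta$ is reached by closing off in $\omega$ steps. The same argument shows that $\vartheta(\sigma)$ is countable if $\sigma\in\Cl(\omega_1)$. By definition,
\begin{equation}\label{eq:theta}
\tau<\sigma\ \text{ and }\ \tau\in\Cl(\vartheta(\sigma))\quad\Longrightarrow\quad\vartheta(\tau)<\vartheta(\sigma).
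\end{equation}

\begin{lem}\label{lem:normal}
Let $\theta<\Omega$ be strongly critical and $\tau\in\Cl(\theta)$.
\begin{enumerate}
\item $\Cl(\theta)\cap\Omega=\theta$. The summands and the exponents of the Cantor normal form of $\tau$ belong to $\Cl(\theta)$. If $\tau=\varphi_\gamma(\tau')$ with $\tau'<\tau$, then $\gamma,\tau'\in\Cl(\theta)$.
\item If $\gamma>0$ and $\tau<\varphi_\gamma(\sigma)$, then $\tau<\varphi_{\gamma'}^{\,n}(\rho)$ for some $n<\omega$, some $\gamma'\in\Cl(\theta)\cap\gamma$, and some $\rho$ which is either $0$ or of the form $\varphi_\gamma(\sigma')+1$ with $\sigma'\in\Cl(\theta)\cap\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows by induction on the generation of $\tau$, from the uniqueness of the Cantor and Veblen normal forms.

(2) The bound $\varphi_{\gamma'}^{\,n}(\rho)$ is weakly increasing in $\gamma'$, $n$ and $\rho$. So the ordinals lying below some such bound form a set that contains $0$ and is closed under $+$ and under $\varphi_{\gamma'}$ for $\gamma'\in\Cl(\theta)\cap\gamma$. Now use induction on $\tau>0$. If $\tau=\varphi_\gamma(\sigma')$, then $\sigma'\in\Cl(\theta)\cap\sigma$ by (1), and we are done. Otherwise $\tau$ is $\tau_1+\tau_2$ or $\varphi_{\gamma'}(\tau_1)$, with $\tau_1,\tau_2<\tau$ and $\gamma'<\gamma$, all in $\Cl(\theta)$.
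\end{proof}

By (1), $\Cl(\theta)$ is closed under $\oplus$ and under products. Moreover, if $\Omega\cdot\eta+u\in\Cl(\theta)$ with $u<\Omega$, then the \emph{remainder} $u$ is less than $\theta$. We use these facts without further mention.

\subsection{Signed forests}

\subsubsection{Trees and chains}

A \emph{forest} is a countable poset of nodes in which the ancestors of each node form a finite chain and there is no infinite branch. Each node carries a \emph{sign}, $+$ or $-$. Descendants are always proper descendants. A \emph{tree} is a forest with a single root, and $T_x$ is the subtree of $T$ with root $x$.

A \emph{homomorphism} is a map that preserves signs and the descendant relation. It need not be injective. We write $A\leq B$, and say that $A$ \emph{embeds} in $B$, if there is a homomorphism from $A$ to $B$. Let $\widehat A$ be the tree obtained by adding a root of sign $+$ to the forest $A$. Then $\widehat A\leq\widehat B$ if and only if $A\leq B$.

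The \emph{rank} and the \emph{alternation} of a node $x$ are
\[
\rk(x)=\sup\nolimits^+\{\rk(x'):x'\text{ a descendant of }x\},\qquad
\alt(x)=\sup\nolimits^+\{\alt(x'):x'\text{ a descendant of opposite sign}\}.
\]
For a forest we take the supremum over its nodes. Along a branch the alternation decreases weakly, and it decreases strictly at each change of sign.

\begin{lem}\label{lem:alt}
If $T$ and $S$ are trees and $T\not\leq S$, then $\alt(S)<2\cdot\rk(T)+2$.
\end{lem}

\begin{proof}
We show by induction on $\zeta=\rk(x)$ that $T_x\leq S_w$ whenever $\alt(w)\geq2\cdot\zeta+2$. Either $w$ or one of its descendants is a node $w'$ with the sign of $x$ and with $\alt(w')\geq2\cdot\zeta+1$. Some descendant $w''$ of $w'$ has $\alt(w'')\geq2\cdot\zeta$. Send $x$ to $w'$, and embed the subtrees at the children of $x$ in $S_{w''}$ by induction.
\end{proof}

The \emph{Hausdorff rank} of a scattered chain is the least $\beta$ such that its $\beta$-th iterated finite condensation is finite. It is monotone under embeddings. To a tree $T$ one associates a chain $\lin(T)$. If $T$ has one node, $\lin(T)$ is $\omega$ or $\omega^*$, according to its sign. Otherwise it is the $\omega$-sum or $\omega^*$-sum, according to the sign of the root, of the chains $\lin(T_x)$, where each child $x$ of the root is used infinitely often. We rely on the following results of Laver~\cite{Lav}, in the form given by Montalb\'an~\cite{Mon05,Mon06}.
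\begin{enumerate}
\item[(L1)] $T\leq S$ if and only if $\lin(T)$ embeds in $\lin(S)$.
\item[(L2)] Every countable scattered chain is equimorphic to a finite sum of chains each of which is $1$ or some $\lin(T)$.
\item[(L3)] The Hausdorff rank of $\lin(T)$ is $\rk(T)$ or $\rk(T)+1$.
\end{enumerate}

\subsubsection{Products}

Let $(A_\varepsilon)_{\varepsilon<\gamma}$ be forests, with $\gamma$ countable. The nodes of their \emph{product} are the non-empty sequences
\[
((\varepsilon_0,x_0),\dots,(\varepsilon_m,x_m)),\qquad\gamma>\varepsilon_0>\dots>\varepsilon_m,\quad x_i\in A_{\varepsilon_i}.
\]
Such a node has the sign of $x_m$. Its descendants are obtained by replacing $x_m$ with a descendant, by appending further pairs, or by doing both. Letting only $x_m$ vary, we get a copy of $A_{\varepsilon_m}$, called a \emph{block} of \emph{index} $\varepsilon_m$. Below each of its nodes hangs a copy of the product of the factors of smaller index.

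In a finite product $B_1\cdots B_k$, the factor $B_1$ has the largest index. The product of $\gamma$ copies of $A$ is denoted by $A^\gamma$, and $(A^\delta)^\gamma\cong A^{\delta\cdot\gamma}$. A product of $\gamma$ forests of rank less than $\beta$ has rank at most $\beta\cdot\gamma$.

\begin{lem}\label{lem:block}
Let a forest $W$ be partitioned into blocks, each with an index less than $\gamma$, so that a descendant of a node lies either in the same block or in a block of smaller index. Let $A\neq\varnothing$ and let $f\colon A^{\gamma+1}\to W$ be a homomorphism. Then there is a node $x$ such that $A$ embeds in the block containing $f(x)$.
\end{lem}

\begin{proof}
Suppose not. Let $x$ be a node whose index in $A^{\gamma+1}$ exceeds the index $\varepsilon$ of $f(x)$; any node of index $\gamma$ will do. Below $x$ there is a copy of $A$ of index $\varepsilon$, and it is not mapped into the block of $f(x)$. So it contains a node $x'$ such that $f(x')$ has index less than $\varepsilon$. Repeating with $x'$ gives an infinite decreasing sequence of ordinals.
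\end{proof}

For countable $\zeta$ put $\pi_\zeta:=\omega^{\omega^\zeta}$. This ordinal is closed under multiplication. A forest has \emph{grade} $\zeta$ if it is of the form $A^{\pi_\zeta}$ with $A\neq\varnothing$. We set
\[
P_\zeta:=(+)^{\pi_\zeta},\qquad M_\zeta:=(-)^{\pi_\zeta},\qquad[\zeta\,|\,B_1,\dots,B_k]:=(B_1\cdots B_k)^{\pi_\zeta},
\]
where $(+)$ and $(-)$ are the one-node trees. The forests $P_\zeta$ and $M_\zeta$ are called \emph{atoms}. Note that $B^\omega=[0\,|\,B]$.

\begin{lem}\label{lem:prime}
If $X$ has grade $\zeta>\zeta'$ and $X\leq[\zeta'\,|\,B_1,\dots,B_k]$, then $X\leq B_i$ for some $i$.
\end{lem}

\begin{proof}
Write $X=A^{\pi_\zeta}$ and $\gamma=\pi_{\zeta'}$. The target is a product of $\gamma$ factors, each equal to some $B_i$. For $0<\delta<\pi_\zeta$ we have $\delta\cdot(\gamma+1)<\pi_\zeta$, so $(A^\delta)^{\gamma+1}\leq X$. By Lemma~\ref{lem:block}, $A^\delta$ embeds in some $B_i$. One $i$ serves for cofinally many $\delta$, and each connected component of $X$ lies in some $A^\delta$. Hence $X\leq B_i$.
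\end{proof}

In particular $P_\zeta\leq P_{\zeta'}$ only if $\zeta\leq\zeta'$. Repeated use of the lemma gives:
\begin{equation}\label{eq:atoms}
\parbox{0.85\textwidth}{If $W$ is built from atoms by brackets of grade less than $\zeta$, and $P_\zeta\leq W$, then one of these atoms is a $P_{\zeta'}$ with $\zeta'\geq\zeta$. The same holds with $M$ in place of $P$.}
\end{equation}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{The derivation from two statements on trees}\label{sec:reduction}

In the next two propositions, $1\leq\xi<\omega_1$, $\xi\leq\delta\leq\omega_1$ and $\delta<\Omega$. We put $\kappa:=\omega^{\xi+2}$.

\begin{prop}\label{prop:minor}
The trees whose rank is less than $\pi_{\kappa+\omega+\zeta+1}$ for some $\zeta<\delta$ have length at least $\vartheta(\varphi_{\Omega+\xi}(0)+\delta)$.
\end{prop}

\begin{prop}\label{prop:major}
The trees of rank less than $\delta$ and alternation less than $\xi$ have length less than $\vartheta(\varphi_{\Omega+\xi+1}(\Omega^2+1)+\delta)$.
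\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:bounds}]
(1) Let $\Theta:=\vartheta(\varphi_{\Omega+\alpha}(0))$. By Lemma~\ref{lem:normal}, $\alpha<\Theta$. Let $C\in\LL_\alpha$. By (L2) and (L3), $C$ embeds in $\lin(T)$ for some $T$ of rank less than $\alpha$. Put $\xi:=2\cdot\rk(T)+2$, and let $Q$ be the set of trees of rank less than $\alpha$ and alternation less than $\xi$. Proposition~\ref{prop:major} and~\eqref{eq:theta} give $\ell(Q)<\Theta$.

Suppose that $C$ does not embed in $D\in\LL_\alpha$. Decompose $D$ by (L2). Each summand $\lin(S)$ satisfies $T\not\le S$ by (L1), so $S\in Q$ by Lemma~\ref{lem:alt} and (L3). Thus all such $D$ lie in an order preserving image of the words over $Q\cup\{1\}$. As $\Theta$ is strongly critical, they form a set of length less than $\Theta$. Now~\eqref{eq:induction} gives $\ell(\LL_\alpha)\leq\Theta$.

(2) The ordinal $\theta:=\vartheta(\varphi_{\Omega+\xi}(0))$ is countable, and it is less than $\vartheta(\varphi_{\Omega+\xi}(0)+\xi)$ by~\eqref{eq:theta}. Apply Proposition~\ref{prop:minor} with $\delta=\xi$ and take a longest linear extension. This gives trees $T_a$ $(a<\theta)$, with ranks bounded below $\alpha$, such that $T_a\not\leq T_b$ for $b<a$. Let $G_a$ be the disjoint union of the $T_b$ with $b<a$. Then $T_a\not\leq G_a$, so the forests $G_a$ increase strictly. So do the chains $\lin(\widehat{G_a})$, which belong to $\LL_\alpha$.
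\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For $1\leq\xi<\alpha$ put $\theta_\xi:=\vartheta(\varphi_{\Omega+\xi}(0)+\alpha)$. Since $\alpha$ is an $\varepsilon$-number, the trees of Proposition~\ref{prop:minor} with $\delta=\alpha$ have rank less than $\alpha$. Hence $\ell(\LL_\alpha)\geq\theta:=\sup_\xi\theta_\xi$, by (L1) and (L3).

The $\theta_\xi$ exceed $\alpha$, and they increase with $\xi$ by~\eqref{eq:theta}. So $\theta$ is strongly critical and $\varphi_{\Omega+\alpha}(0)\in\Cl(\theta)$. Let $\tau\in\Cl(\theta)$ be less than $\varphi_{\Omega+\alpha}(0)=\sup_{\xi<\alpha}\varphi_{\Omega+\xi}(0)$. For large $\xi$ we have $\tau\in\Cl(\theta_\xi)$ and $\tau<\varphi_{\Omega+\xi}(0)$, whence $\vartheta(\tau)<\theta_\xi\leq\theta$. By the definition of $\vartheta$, it follows that $\vartheta(\varphi_{\Omega+\alpha}(0))\leq\theta\leq\ell(\LL_\alpha)$. The reverse inequality is Theorem~\ref{theo:bounds}(1).

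The sets $\LL_\xi$ with $\xi<\alpha$ are initial segments that exhaust $\LL_\alpha$, so its height is the supremum of theirs. The height of $\LL_\xi$ is at most $\ell(\LL_{\xi+\omega})\leq\vartheta(\varphi_{\Omega+\xi+\omega}(0))$. Theorem~\ref{theo:bounds}(2) gives the matching lower bound.
\end{proof}

\subsection{Minoration}\label{sec:minoration}

\subsubsection{Forests from a sierpinskisation}

Consider a finite list of distinct ordinals. For $a$ in the list, let $D(a)$ be the set of ordinals that are less than $a$ and listed before $a$. This is the set of predecessors of $a$ in the sierpinskisation. Write
\[
a\sqsubset b\quad\text{if}\quad b<a\ \text{ and $b$ is greater than every element of $D(a)$.}
\]
Let $\nu$ and $\nu'$ be maps from finite sets of ordinals to $\omega$. Say that $\nu$ \emph{outbids} $\nu'$ if $\nu(u)>\nu'(u')$ whenever both are defined and $u>u'$.

Suppose that we are given a non-empty forest $K$ and, for each $a$ in the list and each $\nu\colon D(a)\to\omega$, a non-empty forest $X(a,\nu)$. Assume that:
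\begin{enumerate}
\item[(H1)] $K\not\leq X(a,\nu)^\omega$ and $X(a,\nu)\not\leq K^\omega$;
\item[(H2)] if $a\sqsubset b$ and $\nu$ outbids $\nu'$, then $X(a,\nu)\not\leq X(b,\nu')^\omega$.
\end{enumerate}
If the domain of $\nu$ contains $D(a)$, we write $X(a,\nu)$ for $X(a,\nu\restriction D(a))$.

Let $a_0<\dots<a_k=a$ be the elements of $D(a)\cup\{a\}$. Then $D(a_i)\subseteq\{a_0,\dots,a_{i-1}\}$. For $\nu\colon\{a_0,\dots,a_{i-1}\}\to\omega$, define by downward induction
\[
G_i(\nu):=X(a_i,\nu)^\omega\cdot K^\omega\cdot\bigsqcup_{n<\omega}G_{i+1}\big(\nu\cup\{a_i\mapsto n\}\big),\qquad G_{k+1}(\nu):=\varnothing,
\]
where $\bigsqcup$ is the disjoint union. Put $F(a):=G_0(\varnothing)$.

\begin{lem}\label{lem:timing}
If $b<a$ are in the list, then $F(a)\not\leq F(b)$.
\end{lem}

\begin{proof}
Let $b_0<\dots<b_l=b$ be the elements of $D(b)\cup\{b\}$. The forest $F(b)$ is partitioned into copies of the forests $X(b_j,\nu')^\omega$, which we call \emph{$X$-blocks at $b_j$}, and copies of the factors $K^\omega$ that follow them, which we call \emph{$K$-blocks at $b_j$}. A branch meets blocks in the order $X$ at $b_0$, $K$ at $b_0$, $X$ at $b_1$, and so on, possibly skipping some. So Lemma~\ref{lem:block} applies to this partition with a finite $\gamma$. A node $w$ in a block at $b_j$ determines a map $\nu_w\colon\{b_0,\dots,b_{j-1}\}\to\omega$. The descendants of $w$ determine extensions of $\nu_w$.

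Suppose that $f\colon F(a)\to F(b)$ is a homomorphism. We choose integers $\nu(a_0),\nu(a_1),\dots$ and nodes $x_0,z_0,x_1,z_1,\dots$ along a branch of $F(a)$. At step $i$, the map $\nu$ is defined on $a_0,\dots,a_{i-1}$, and we have a copy of $G_i(\nu)$, which hangs below $z_{i-1}$ if $i>0$.

By Lemma~\ref{lem:block}, the first factor of this copy contains a node $x_i$ such that $X(a_i,\nu)$ embeds in the block of $f(x_i)$. By (H1) this is an $X$-block, say at $b^i$. In the same way, the copy of $K^\omega$ below $x_i$ contains a node $z_i$ such that $K$ embeds in the block of $f(z_i)$. By (H1) this is a $K$-block, and it is at some ordinal $\geq b^i$. Choose $\nu(a_i)$ greater than all the values of $\nu_{f(z_i)}$, and continue with the corresponding copy of $G_{i+1}$ below $z_i$.

We claim that $b^i\geq a_i$ for all $i$. Assume this for all $r<i$. For such $r$, the node $f(z_r)$ lies in a $K$-block at an ordinal $\geq a_r$, and $f(x_i)$ is one of its descendants. This has two consequences. First, $b^i>a_r$. Second, every $b_j<a_r$ is in the domain of $\nu_{f(z_r)}$, so $\nu(a_r)>\nu_{f(x_i)}(b_j)$. Thus the restriction of $\nu$ to $\{a_0,\dots,a_{i-1}\}$ outbids $\nu_{f(x_i)}$. If $b^i<a_i$, then $a_i\sqsubset b^i$ by the first consequence. But $X(a_i,\nu)\leq X(b^i,\nu_{f(x_i)})^\omega$, which contradicts (H2). This proves the claim.

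For $i=k$ it gives $a\leq b^k\leq b$, a contradiction.
\end{proof}

\subsubsection{Terms}\label{sec:terms}

Put $Y:=\omega^{\Omega+\xi+1}=\Omega\cdot\omega^{\xi+1}$. We define \emph{terms} inductively, each with a \emph{level} and a \emph{stamp}.
\begin{itemize}
\item A \emph{leaf} $(w,m)$, with $w\in\{0,1,2\}$ and $m<\omega$, is a term of level $Y$ and stamp $m$.
\item Let $y<Y$, and let $t_1,\dots,t_k$ $(k\geq1)$ be terms of level greater than $y$, with strictly increasing stamps. Then $(y;t_1,\dots,t_k)$ is a term of level $y$. Its stamp is that of $t_k$.
\end{itemize}
So the stamp of a term is the largest stamp of its leaves. The \emph{labels} of a term are the levels of its subterms that are not leaves. If $y<Y$ is at most the level of $t$, let $t/y$ be the list $(t_1,\dots,t_k)$ when $t=(y;t_1,\dots,t_k)$, and the one-element list $(t)$ otherwise.

We define a relation $t\succ t'$ by induction. For leaves, $(w,m)\succ(w',m')$ means $w>w'$. Otherwise let $y$ be the smaller of the two levels, and write $t/y=(t_1,\dots,t_k)$ and $t'/y=(t'_1,\dots,t'_l)$. Then $t\succ t'$ means that for some $i\leq\min(k,l)$,
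\begin{equation}\label{eq:succ}
t_j=t'_j\ \text{ for }j<i,\qquad\text{and}\qquad t_i\succ t'_j\ \text{ for }i\leq j\leq l.
\end{equation}
This criterion remains valid, trivially, when $y$ is below both levels.

The relation $\succ$ is transitive. This is clear for leaves. In general, let $t\succ t'\succ t''$, take for $y$ the least of the three levels, and let $i$ and $i'$ be the indices in~\eqref{eq:succ}. By induction on the total size, the index $\min(i,i')$ witnesses $t\succ t''$.

Each label can be written $y=\Omega\cdot\eta+u$, with $\eta<\omega^{\xi+1}$ and remainder $u<\Omega$. If $\nu(u)$ is defined, put
\[
\bar\nu(y):=1+\omega\cdot\eta+\nu(u)<\kappa.
\]
If $\nu$ outbids $\nu'$ and $y>y'$, then $\bar\nu(y)>\bar\nu'(y')$ whenever both are defined. When $\nu$ is defined on the remainders of all the labels of $t$, we define a forest $\sem t_\nu$ by
\[
\sem{(w,m)}_\nu:=[\kappa\,|\,P_{\kappa+1+w},M_{\kappa+1+m}],\qquad
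\sem{(y;t_1,\dots,t_k)}_\nu:=\big[\bar\nu(y)\,\big|\,\sem{t_1}_\nu,\dots,\sem{t_k}_\nu\big].
\]

\begin{lem}\label{lem:terms}
If $t\succ t'$ and $\nu$ outbids $\nu'$, then $\sem t_\nu\not\leq\sem{t'}_{\nu'}$.
\end{lem}

\begin{proof}
We use induction on the total size. For two leaves, apply~\eqref{eq:atoms} to the atom $P_{\kappa+1+w}$. Otherwise use the notation of~\eqref{eq:succ} and suppose that $\sem t_\nu\leq\sem{t'}_{\nu'}$. Then $\sem{t_i}_\nu\leq\sem{t'}_{\nu'}$.

It follows that $\sem{t_i}_\nu\leq\sem{t'_j}_{\nu'}$ for some $j$. This is trivial if $t'$ has level greater than $y$. If $t'$ has level $y$, it follows from Lemma~\ref{lem:prime}: the term $t_i$ has level greater than $y$, so $\sem{t_i}_\nu$ has grade greater than $\bar\nu'(y)$.

The induction hypothesis excludes $j\geq i$. If $j<i$, then $t'_j=t_j$ has a smaller stamp than $t_i$, and this contradicts~\eqref{eq:atoms} for the atoms $M$.
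\end{proof}

We now measure how far one can descend along $\succ$ while keeping control of the labels. Let $\cT_y^c$ be the set of terms of level at least $y$ whose labels lie in $\Cl_c$. By induction on $\sigma$, write $(t,c)\Vdash_y\sigma$ if:
\begin{quote}
for all $c'\in[c,\Omega)$ and all $\tau\in\Cl_{c'}\cap\sigma$, there are terms $t'\in\cT_y^{c'}$ of arbitrarily large stamp such that $t\succ t'$ and $(t',c')\Vdash_y\tau$.
\end{quote}
This relation is preserved when $\sigma$ or $y$ is decreased and when $c$ is increased.

\begin{lem}\label{lem:veblen}
Let $y,\gamma\in\Cl_c$ with $y+\omega^\gamma\leq Y$, and let $t\in\cT^c_{y+\omega^\gamma}$. If $(t,c)\Vdash_{y+\omega^\gamma}2+\sigma$, then $(t,c)\Vdash_y2+\varphi_\gamma(\sigma)$.
\end{lem}

\begin{proof}
We use induction on $\gamma$, and for $\gamma>0$ a side induction on $\sigma$.

\emph{Case $\gamma=0$.} Since $\omega^{1+\sigma}\geq2+\omega^\sigma$, it suffices to prove the following claim and to apply it with $n=k=1$.
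\begin{quote}
Let $y\in\Cl_c\cap Y$, $t\in\cT^c_y$ and $t/y=(t_1,\dots,t_k)$. Let $\beta=\omega^{\beta_1}+\dots+\omega^{\beta_n}$ with $\beta_1\geq\dots\geq\beta_n$ and $n\leq k$. If $(t_i,c)\Vdash_{y+1}1+\beta_i$ for all $i\leq n$, then $(t,c)\Vdash_y\beta$.
\end{quote}
We prove the claim by induction on $\beta$. Let $c'\geq c$, and let $\tau=\omega^{\tau_1}+\dots+\omega^{\tau_l}$ be the Cantor normal form of an element of $\Cl_{c'}\cap\beta$. There is $i\leq n$ such that $\tau_j=\beta_j$ for $j<i$ and $\tau_j<\beta_i$ for $i\leq j\leq l$. For $i\leq j\leq l$, choose $t'_j\in\cT^{c'}_{y+1}$ with $t_i\succ t'_j$ and $(t'_j,c')\Vdash_{y+1}1+\tau_j$. If $l=i-1$, choose instead a single $t'_i\in\cT^{c'}_{y+1}$ with $t_i\succ t'_i$. The new stamps can be taken increasing and as large as we wish. Then $t':=(y;t_1,\dots,t_{i-1},t'_i,\dots)$ is a term of $\cT^{c'}_y$ with $t\succ t'$, and $(t',c')\Vdash_y\tau$ by induction.

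\emph{Case $\gamma>0$.} Here $2+\varphi_\gamma(\sigma)=\varphi_\gamma(\sigma)$. Let $c'\geq c$ and $\tau\in\Cl_{c'}\cap\varphi_\gamma(\sigma)$. Take $\gamma'$, $n$ and $\rho$ from Lemma~\ref{lem:normal}(2), applied in $\Cl_{c'}$. Put $y':=y+\omega^{\gamma'}\cdot n$, so that $y'\in\Cl_{c'}$ and $y'+\omega^\gamma=y+\omega^\gamma$.

We check that $(t,c')\Vdash_{y'}2+\rho$. If $\rho=0$, this follows from the hypothesis. Let $\rho=\varphi_\gamma(\sigma')+1$. By hypothesis there are terms $s\in\cT^{c'}_{y+\omega^\gamma}$ of arbitrarily large stamp with $t\succ s$ and $(s,c')\Vdash_{y+\omega^\gamma}2+\sigma'$. The side induction gives $(s,c')\Vdash_{y'}\varphi_\gamma(\sigma')$. These terms $s$ witness $(t,c')\Vdash_{y'}\rho$, and $\rho=2+\rho$.

Now apply the lemma for $\gamma'$, $n$ times. We get $(t,c')\Vdash_y2+\varphi_{\gamma'}^{\,n}(\rho)$. This ordinal exceeds $\tau$, so the required terms $t'$ exist.
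\end{proof}

The leaf $t^*:=(2,0)$ satisfies $(t^*,\delta)\Vdash_Y2$. Hence
\begin{equation}\label{eq:start}
(t^*,\delta)\Vdash_0\varphi_{\Omega+\xi+1}(0).
\end{equation}

\subsubsection{Proof of Proposition~\ref{prop:minor}}

Put $\sigma^*:=\varphi_{\Omega+\xi}(0)+\delta$. By~\eqref{eq:start}, $(t^*,\delta)\Vdash_0\sigma^*$. Call an ordinal $a<\vartheta(\sigma^*)$
\begin{itemize}
\item \emph{small} if $a\leq\delta$;
\item \emph{critical} if $a>\delta$ and $a$ is strongly critical;
\item \emph{composite} otherwise.
\end{itemize}
For composite $a$, fix $u_a,v_a<a$ as follows. If $a$ is additively decomposable, let $a=u_a+v_a$ and put $\lambda_a:=2$. If not, let $a=\varphi_{u_a}(v_a)$ and put $\lambda_a:=\omega$.

\medskip\noindent\emph{The list.} We build finite lists of ordinals below $\vartheta(\sigma^*)$ with the following properties.
\begin{enumerate}
\item[(a)] If $a$ is composite, then $\delta,u_a,v_a\in D(a)$.
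\item[(b)] Each critical $a$ in the list carries a triple $(t_a,c_a,\sigma_a)$ with $\delta\leq c_a<a$, $\sigma_a\in\Cl_{c_a}$, $\vartheta(\sigma_a)\geq a$ and $(t_a,c_a)\Vdash_0\sigma_a$. The set $D(a)$ contains $c_a$ and the remainders of the labels of $t_a$.
\end{enumerate}
To \emph{insert} an ordinal $b$ in such a list, we do nothing if $b$ is already there. If $b$ is small, we append it. If $b$ is composite, we insert $\delta$, $u_b$ and $v_b$, and then append $b$.

Let $b$ be critical. Let $a$ be the least listed ordinal above $b$, if there is one. All elements of $D(a)$ are then less than $b$. So $a$ is critical, since for composite $a$ the inequalities $u_a,v_a<b$ would give $a<b$. Let $(t,c,\sigma)$ be the triple of $a$, or $(t^*,\delta,\sigma^*)$ if there is no such $a$. In both cases
\[
c<b,\qquad\sigma\in\Cl(b),\qquad b<\vartheta(\sigma).
\]
By the minimality in the definition of $\vartheta(\sigma)$, there is $\sigma_b\in\Cl(b)\cap\sigma$ with $\vartheta(\sigma_b)\geq b$. Choose $c_b\in[c,b)$ with $\sigma_b\in\Cl_{c_b}$. As $(t,c)\Vdash_0\sigma$, there is $t_b\in\cT_0^{c_b}$ with $t\succ t_b$ and $(t_b,c_b)\Vdash_0\sigma_b$. The remainders of the labels of $t_b$ are less than $b$. We insert them and $c_b$, and then append $b$.

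By induction on $b$, the insertion of $b$ ends after finitely many steps and appends only ordinals $\leq b$. Starting from the empty list, we obtain lists that satisfy (a), (b) and also:
\begin{enumerate}
\item[(c)] If $a\sqsubset b$ and both are critical, then $t_a\succ t_b$.
\end{enumerate}
Indeed, $a$ is listed before $b$, since $b\notin D(a)$. Let $a'$ be the least ordinal above $b$ that is listed before $b$. Then $a'$ is critical and $t_{a'}\succ t_b$ by construction. If $a\neq a'$, then $a\sqsubset a'$. So (c) follows from the transitivity of $\succ$, by induction on the position of $b$.

\medskip\noindent\emph{The forests.} Put $K:=M_{\kappa+\omega}$ and
\[
X(a,\nu):=\begin{cases}
P_{1+a}&\text{if }a<\delta,\\
[1\,|\,P_1,M_1]&\text{if }a=\delta,\\
[1\,|\,P_{\lambda_a+\nu(u_a)},M_{\lambda_a+\nu(v_a)}]&\text{if $a$ is composite},\\
\sem{t_a}_\nu&\text{if $a$ is critical.}
\end{cases}
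\]
Each $X(a,\nu)$ has a node of sign $+$, so it does not embed in $K^\omega$. Its brackets and its atoms $M$ have grade less than $\kappa+\omega$, so $K\not\leq X(a,\nu)^\omega$ by~\eqref{eq:atoms}. This proves (H1).

For (H2), let $a\sqsubset b$ and let $\nu$ outbid $\nu'$. As $X(a,\nu)$ has positive grade, Lemma~\ref{lem:prime} reduces the task to showing that $X(a,\nu)\not\leq X(b,\nu')$.
\begin{itemize}
\item Let $a$ be small. Then $X(b,\nu')=P_{1+b}$ with $b<a$, and the claim is clear.
\item Let $a$ be composite. Then $\delta,u_a,v_a<b<a$, so $b$ is composite too. If $\lambda_a=2$ and $\lambda_b=\omega$, then $b$ is additively indecomposable, which gives $a=u_a+v_a<b$. So this case does not occur. In the other cases an embedding yields, by~\eqref{eq:atoms}, that $\lambda_a=\lambda_b$, $\nu(u_a)\leq\nu'(u_b)$ and $\nu(v_a)\leq\nu'(v_b)$. Since $\nu$ outbids $\nu'$, we get $u_a\leq u_b$ and $v_a\leq v_b$. Hence $a\leq b$, a contradiction.
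\item Let $a$ be critical. Then $b>c_a\geq\delta$. If $b$ is composite, use~\eqref{eq:atoms}: the forest $X(a,\nu)$ contains an atom $P$ of grade greater than $\kappa$, while $X(b,\nu')$ is built with grades less than $\omega\cdot2$. If $b$ is critical, use (c) and Lemma~\ref{lem:terms}.
\end{itemize}

Only finitely many ordinals less than $\delta$ occur in a list. So there is $\zeta<\delta$ such that $K$ and all the $X(a,\nu)$ have rank at most $\pi_{\kappa+\omega+\zeta}$. The trees $\widehat{F(a)}$ then have rank less than $\pi_{\kappa+\omega+\zeta+1}$.

Finally, make all the choices above by a fixed choice function. Given a finite decreasing sequence $a^0>\dots>a^n$ of ordinals below $\vartheta(\sigma^*)$, insert $a^0,\dots,a^n$ successively into the empty list. By Lemma~\ref{lem:timing}, the sequence $\widehat{F(a^0)},\dots,\widehat{F(a^n)}$ is bad. Moreover $F(a^i)$ is determined once $a^i$ has been inserted. We have thus mapped the tree of decreasing sequences in $\vartheta(\sigma^*)$ into the tree of bad sequences, preserving proper initial segments. The latter tree therefore has rank at least $\vartheta(\sigma^*)$. \qed

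\subsection{Majoration}\label{sec:majoration}

Let $Q$ be a set of representatives of the trees of rank less than $\delta$ and alternation less than $\xi$. Sequences below are finite bad sequences in $Q$. We write $s^-$ for $s$ without its first term.

\subsubsection{A branch attached to a bad sequence}

Suppose that $x\in T$ and $w\in S$ have the same sign and that $T_x\not\leq S_w$. Then $x$ has a child $x'$ such that $T_{x'}$ does not embed in the forest of descendants of $w$. Fix such a child for every such pair.

To a non-empty sequence $s=(T,S,\dots)$ we attach a path $p(s)$ in $T$ that starts at the root. If $s$ has one term, $p(s)$ consists of the root. Otherwise we start at the root of $T$ and read the nodes $w$ of the path $p(s^-)$ in order. If $w$ has the sign of the current node $x$, we move to the chosen child $x'$. If not, we stay at $x$. This is well defined, because $T_x\not\leq S_w$ holds each time a node $w$ is read.

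By induction on the number of terms, extending $s$ can only extend $p(s)$. Define:
\begin{itemize}
\item $e(s)$, $\rho(s)$ and $h(s)$, the sign, the alternation and the rank of the last node of $p(s)$;
\item $m(s)$, the least number of terms of a non-empty initial segment $s'$ of $s$ with $p(s')=p(s)$.
\end{itemize}
Also put $\rho(\varnothing):=\xi$. When $s$ is extended, $\rho$ decreases weakly, and $e$ cannot change unless $\rho$ decreases.

\begin{lem}\label{lem:time}
If $s$ has at least two terms and $e(s)=e(s^-)$, then $m(s)>m(s^-)$.
\end{lem}

\begin{proof}
Let $w$ be the last node of $p(s^-)$. Had we stayed in place on reading $w$, we would have $e(s)\neq e(s^-)$. So the last node of $p(s)$ was added on reading $w$. For an initial segment $s'$ of $s$ with at most $m(s^-)$ terms, the node $w$ is not read, so $p(s')\neq p(s)$.
\end{proof}

We shall arrange that $e$ takes the same value on many tails of a long sequence. By Lemma~\ref{lem:time}, this will make the path $p$ grow without end.

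\subsubsection{A Ramsey lemma}

Let $U$ be a poset with a least element $o$, in which the predecessors of each element form a finite chain. A \emph{string} is a finite linearly ordered subset of $U$ containing $o$. For $v>\max s$ we write $s\cat v$ for $s\cup\{v\}$. A \emph{system} is such a poset together with
\begin{itemize}
\item a weakly increasing map $c\colon U\to\Omega$;
\item a \emph{weight} $r(s)\in\Cl_{c(\max s)}$ for each string $s$;
\item a partial colouring of the strings with finitely many colours.
\end{itemize}
We require that every string of weight $0$ be coloured. If $r(s)>0$ and $v>\max s$, we require that $r(s\cat v)<r(s)$ and, when $s$ is coloured, that $s\cat v$ have the colour of $s$. Any subset of $U$ containing $o$ is again a system.

By induction on $\sigma$, call $u\in U$ \emph{$\sigma$-large} if for every $\tau\in\Cl_{c(u)}\cap\sigma$ some $v>u$ is $\tau$-large. This property is preserved when $\sigma$ is decreased. Put ${\downarrow}u:=\{v:v\leq u\}$.

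\begin{lem}\label{lem:pigeon}
Let the elements above $u$ be partitioned into $D_1,\dots,D_k$, and let $\sigma_1,\dots,\sigma_k\in\Cl_{c(u)}$. If $u$ is $(\sigma_1\oplus\dots\oplus\sigma_k)$-large, then for some $i$ it is $\sigma_i$-large in ${\downarrow}u\cup D_i$.
\end{lem}

\begin{proof}
We use induction on the natural sum. For $v\geq u$, say ``large in $D_i$'' for ``large in ${\downarrow}v\cup D_i$''. Suppose that the conclusion fails. For each $i$ there is $\tau_i\in\Cl_{c(u)}\cap\sigma_i$ such that no element of $D_i$ is $\tau_i$-large in $D_i$. Let $\sigma^{(i)}$ be the natural sum with $\sigma_i$ replaced by $\tau_i$. Choose $v>u$ that is $\max_i\sigma^{(i)}$-large, say $v\in D_j$. Apply the induction hypothesis to $v$ and $\sigma^{(j)}$. Either $v$ is $\tau_j$-large in $D_j$, or $v$ is $\sigma_i$-large in $D_i$ for some $i\neq j$. In the second case some element of $D_i$ is $\tau_i$-large in $D_i$. Both cases contradict the choice of the $\tau_i$.
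\end{proof}

Suppose that every element of $U$ is comparable with $u$. A \emph{refinement of $U$ above $u$} is a system $U'$, consisting of ${\downarrow}u$ and of elements above $u$, together with a strictly increasing map $f\colon U'\to U$. The map $f$ must be the identity on ${\downarrow}u$ and must preserve $c$ and the weights. A string $s$ must have the colour of $f(s)$ whenever $f(s)$ is coloured. Put
\[
\Phi_\gamma(\sigma):=\varphi_\gamma(2\cdot\sigma+1).
\]

\begin{lem}\label{lem:ramsey}
Let every element of the system $U$ be comparable with $u$. Let $\gamma,\sigma\in\Cl_{c(u)}$ and $\beta\geq1$. Assume that
\begin{enumerate}
\item[(i)] every string of weight less than $\beta$ is coloured;
\item[(ii)] every string $s$ of weight less than $\beta+\omega^\gamma$ with $\max s<u$ is coloured;
\item[(iii)] $u$ is $\Phi_\gamma(\sigma)$-large.
\end{enumerate}
Then $U$ has a refinement above $u$ in which $u$ is $\sigma$-large and every string of weight less than $\beta+\omega^\gamma$ is coloured.
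\end{lem}

\begin{proof}
We use induction on $\gamma$, with a side induction on $\sigma$. Put $\chi:=\varphi_\gamma(2\cdot\sigma)$.

\emph{Step 1. There is a refinement above $u$ in which $u$ is $\chi$-large and every string contained in ${\downarrow}u$ of weight less than $\beta+\omega^\gamma$ is coloured.}

Let $\gamma=0$. The finitely many strings $s$ that remain to be coloured have weight $\beta$ and maximum $u$. For $v>u$, all the strings $s\cat v$ are coloured by (i). Partition the elements $v>u$ into finitely many classes according to these colours. Since $\Phi_0(\sigma)=\chi\cdot\omega$, Lemma~\ref{lem:pigeon} gives a class $D$ such that $u$ is $\chi$-large in ${\downarrow}u\cup D$. Pass to this subset, and give each $s$ the common colour of the strings $s\cat v$ with $v\in D$.

Let $\gamma>0$. Only finitely many strings are contained in ${\downarrow}u$, and their weights lie in $\Cl_{c(u)}$. So there are $n<\omega$ and $\gamma'\in\Cl_{c(u)}\cap\gamma$ such that those weights which are less than $\beta+\omega^\gamma$ are less than $\beta+\omega^{\gamma'}\cdot n$. Indeed, one can take for $\gamma'$ either $0$ or an exponent in the Cantor normal form of one of them. The ordinal $\Phi_\gamma(\sigma)$ exceeds $\chi$ and is closed under $\Phi_{\gamma'}$. Thus $u$ is $\Phi_{\gamma'}^{\,n}(\chi)$-large. Apply the lemma for $\gamma'$, $n$ times, with $\beta+\omega^{\gamma'}\cdot i$ in place of $\beta$ for $i=0,\dots,n-1$.

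\emph{Step 2.} Work in the system given by Step 1. Let $\tau\in\Cl_{c(u)}\cap\sigma$. Then $\Phi_\gamma(\tau)\in\Cl_{c(u)}\cap\chi$, so some $v_\tau>u$ is $\Phi_\gamma(\tau)$-large. The subsystem ${\downarrow}u\cup\{v:v\geq v_\tau\}$ satisfies the hypotheses of the lemma, with $v_\tau$ and $\tau$ in place of $u$ and $\sigma$. Condition (ii) holds by Step 1. The side induction gives a refinement $U_\tau$ above $v_\tau$, in which $v_\tau$ is $\tau$-large and all strings of weight less than $\beta+\omega^\gamma$ are coloured.

Glue disjoint copies of the $U_\tau$ along ${\downarrow}u$. On the strings contained in ${\downarrow}u$, keep just the colours of Step 1. Every other string lies in exactly one $U_\tau$, and so do its extensions. The result is therefore a system, and it is the required refinement.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:major}}

A \emph{family} is a non-empty set of sequences that is closed under subsequences. Its rank $\rk\cF$ is its rank as a tree, or $\infty$ if that tree is ill-founded. For $z\in\cF$ put $\cF/z:=\{z':z\cat z'\in\cF\}$. This is a subfamily of $\cF$. If $s\cat z$ is bad for all $z\in\cF$, put
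\[
\cF[s]:=\{z\in\cF:\rho(s\cat z')=\rho(s)\text{ for every subsequence $z'$ of $z$}\}.
\]
This is also a subfamily of $\cF$.

Let $\gamma:=\Omega+\xi+1$ and $\sigma_o:=\Phi_\gamma(\Omega^2)=\varphi_\gamma(\Omega^2+1)$. Note that $\Omega\cdot\sigma_o=\sigma_o$. Suppose, for a contradiction, that the family $\cF_o$ of all bad sequences has rank at least $\theta_o:=\vartheta(\sigma_o+\delta)$.

\medskip\noindent\emph{Construction of a system.} We build $U$ from its root $o$, with $c(o):=\delta$. Each $u\neq o$ will carry a tree $T_u\in Q$. Through these trees a string determines a sequence, and we apply $p,e,\rho,h,m$ to strings accordingly. Each $u$ will also carry a family $\cF_u$, an ordinal $\sigma_u$, and a threshold $\theta_u$ of the form $\vartheta(\Omega\cdot\sigma_u+d)$ with $d<\Omega$, such that
\[
c(u)<\theta_u\leq\rk\cF_u.
\]
Each string will be declared stable or unstable, and an unstable string $s$ will carry a family $\cG_s$. The string $\{o\}$ is unstable, with $\cG_{\{o\}}:=\cF_o[\varnothing]=\{\varnothing\}$.

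Given $u$, we create one immediate successor $v$ for each $\tau\in\Cl_{c(u)}\cap\sigma_u$. Put $\sigma_v:=\tau$ and $\theta_v:=\vartheta(\Omega\cdot\tau+c(u))$. Then $c(u)<\theta_v$, and $\theta_v<\theta_u$ by~\eqref{eq:theta}. So we can choose $T_v$ such that $\cF:=\cF_u/(T_v)$ has rank at least $\theta_v$. Now go through the finitely many strings $s$ with maximum $v$, one at a time.
\begin{itemize}
\item If $\rk\cF[s]\geq\theta_v$, declare $s$ \emph{stable} and replace $\cF$ with $\cF[s]$.
\item Otherwise declare $s$ \emph{unstable} and put $\cG_s:=\cF[s]$.
\end{itemize}
Let $\cF_v$ be the final value of $\cF$. Let $c(v)$ be the maximum of $c(u)$ and of the ranks of the new families $\cG_s$. Then $c(v)<\theta_v\leq\rk\cF_v$, as required.

By induction on $\sigma_u$, each $u$ is $\sigma_u$-large. Moreover, the trees carried by any finite increasing sequence of elements above $u$ form a member of $\cF_u$. Hence, if $s\cat z$ is a string extending $s$:
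\begin{enumerate}
\item[(S)] if $s$ is stable, then $\rho(s\cat z)=\rho(s)$, and so $e(s\cat z)=e(s)$;
\item[(U)] if $s$ is unstable, then $z\in\cG_s$ if and only if $\rho(s\cat z')=\rho(s)$ for every subsequence $z'$ of $z$.
\end{enumerate}

The \emph{base} of a string $s$ is its shortest initial segment $s_0$ with $\rho(s_0)=\rho(s)$. Write $s=s_0\cat z$. We use three colours $+,-,\bot$, and define weights and colours as follows.
\begin{itemize}
\item If $s_0$ is stable, then $s$ has weight $0$ and colour $e(s)$.
\item If $s_0$ is unstable and $z\in\cG_{s_0}$, then $s$ has weight $\Omega\cdot\rho(s)+\rk(\cG_{s_0}/z)+1$ and is not coloured.
\item Otherwise $s$ has weight $0$ and colour $\bot$.
\end{itemize}
A positive weight decreases when the string is extended by one element. Also $r(s)\in\Cl_{c(\max s)}$, since $\rho(s)\leq\xi\leq c(o)$ and $\rk(\cG_{s_0}/z)\leq c(\max s_0)$. So $U$ is a system. All its weights are less than
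\[
R:=\Omega\cdot(\xi+1)\leq\omega^\gamma.
\]

Apply Lemma~\ref{lem:ramsey} with $u=o$, $\beta=1$ and $\sigma=\Omega^2$. We obtain a refinement in which $o$ is $\Omega^2$-large and \emph{every} string is coloured. From now on we work in this refinement. Trees, stability and the families $\cG_s$ are pulled back from $U$, so (S) and (U) still hold. We shall use the following observation.
\begin{enumerate}
\item[(E)] Let $\max s\leq u$ and $\tau\in\Cl_{c(u)}$, and let $u$ be $(\tau+R)$-large. Then there are $u=u_0<u_1<\dots<u_n$, with $n\geq0$, such that $u_n$ is $\tau$-large and the string $s\cat u_1\cdots u_i$ has positive weight for $i<n$ and weight $0$ for $i=n$.
\end{enumerate}
Indeed, let $r_i$ be the weight of $s\cat u_1\cdots u_i$, and suppose that $u_i$ is $(\tau+r_i+1)$-large. If $r_i>0$, choose $u_{i+1}>u_i$ that is $(\tau+r_i)$-large. Then $r_{i+1}<r_i$, so the assumption holds for $i+1$.

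\medskip\noindent\emph{The colour of $\{o\}$ is not $\bot$.} Suppose that it is. Consider pairs $(s,u)$ such that $s$ is its own base, $s$ has colour $\bot$, $\max s\leq u$, and $u$ is $R\cdot(\rho(s)+1)$-large. The pair $(\{o\},o)$ is one of them. Choose such a pair with $\rho(s)$ least. The string $s$ is unstable, since otherwise its colour would be a sign.

Apply (E) with $\tau=R\cdot\rho(s)$. We get a string $s\cat z$ of weight $0$, all of whose initial segments extending $s$ have colour $\bot$. If $\rho(s\cat z)<\rho(s)$, let $s'$ be the base of $s\cat z$. Otherwise $z\notin\cG_s$, while $z$ without its last term is in $\cG_s$. By (U), some subsequence $z'$ of $z$ has $\rho(s\cat z')<\rho(s)$. It contains the last term of $z$, and its proper initial segments lie in $\cG_s$. So $s':=s\cat z'$ is its own base, and it is reached from $s$ through strings of positive weight.

In both cases $s'$ is its own base, has colour $\bot$, and satisfies $\rho(s')<\rho(s)$. The pair $(s',u_n)$ contradicts the choice of $(s,u)$.

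\medskip\noindent\emph{End of the proof.} The colour of $\{o\}$ is therefore a sign $\epsilon$. Suppose that a string $s$ has an initial segment of weight $0$. The shortest one has the colour of $\{o\}$, so its base is stable. By (S), it follows that $e(s)=\epsilon$.

Consider the strings $x\neq\{o\}$ whose maximum is $R\cdot\omega\cdot(h(x)+1)$-large. Such strings exist, because $o$ is $\Omega^2$-large, $R\cdot\omega\cdot\delta\in\Cl_\delta\cap\Omega^2$, and $h$ takes values below $\delta$. Choose one with $h(x)$ least. Let $n$ be the number of its elements other than $o$, and put $\tau:=R\cdot\omega\cdot h(x)$. Then $\max x$ is $(\tau+R\cdot\omega)$-large, so we can append to $x$ an element that is $(\tau+R\cdot(n+1))$-large.

For a string $y$, let $y^{(j)}$ be obtained by deleting its first $j$ elements other than $o$. For $j=0,\dots,n$ in turn, apply (E) to $y^{(j)}$, where $y$ is the string built so far, and append the new elements to $y$. At the end, $y$ extends $x$, its maximum is $\tau$-large, and each $y^{(j)}$ with $j\leq n$ has an initial segment of weight $0$. So $e(y^{(j)})=\epsilon$ for all $j\leq n$. By Lemma~\ref{lem:time},
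\[
m(y)>m(y^{(1)})>\dots>m(y^{(n)})\geq1.
\]
Thus $m(y)>n$, which means that $p(y)$ properly extends $p(x)$. Hence $h(y)<h(x)$, and $\max y$ is $R\cdot\omega\cdot(h(y)+1)$-large. This contradicts the choice of $x$.

Therefore $\rk\cF_o<\vartheta(\sigma_o+\delta)$, which is Proposition~\ref{prop:major}. \qed

\end{document}
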